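\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ha}{\mathbb{H}_{\mathrm{alg}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\MT}{\operatorname{MT}}

\begin{document}
\title[Algebraic independence of Ramanujan's Lambert series]{Algebraic independence of the Lambert series in Ramanujan's formula for $\zeta(2m+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the values of the Lambert series $F_m(\tau)=\sum_{n\geq1}n^{-2m-1}/(e^{-2\pi in\tau}-1)$, $m\geq1$, at the points $\tau$ with algebraic $j$-invariant. From the period theorem announced by OpenAI in December 2026 we deduce that $F_1(\tau),F_2(\tau),\dots$ are algebraically independent at every such point. All algebraic relations between the odd zeta values and the values of these series at imaginary quadratic points follow from linear relations of the shape found by Lerch and Ramanujan. At pairwise non-isogenous points of the imaginary axis, Lerch's formula is the only relation. In particular, it has no analogue for $\zeta(4k+1)$. We also treat the derivatives of $F_m$ and the non-critical values of Hecke $L$-functions of imaginary quadratic fields.
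\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In the seventh of his Paris problems of 1900, Hilbert \cite{hilbert} remarks that ``we expect transcendental functions to assume, in general, transcendental values for even algebraic arguments''. For the series in Ramanujan's notebooks one hopes for more: identities of the kind he found should explain every relation between their special values. This paper takes up that question for the series in his formula for the odd zeta values.

For $m\geq1$ and $\tau$ in the upper half-plane $\HH$, let
\begin{equation*}
F_m(\tau):=\sum_{n=1}^{\infty}\frac{n^{-2m-1}}{e^{-2\pi in\tau}-1}=\sum_{n=1}^{\infty}\sigma_{-2m-1}(n)e^{2\pi in\tau},\qquad f_m(\tau):=\frac12\zeta(2m+1)+F_m(\tau).
\end{equation*}
Ramanujan's formula, whose history is told in \cite{berndtstraub}, is
\begin{equation}\label{ram}
f_m(\tau)-\tau^{2m}f_m\Big(-\frac1\tau\Big)=\frac{(2\pi i)^{2m+1}}{2}\sum_{l=0}^{m+1}\frac{B_{2l}B_{2m+2-2l}}{(2l)!\,(2m+2-2l)!}\,\tau^{2m+1-2l},
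\end{equation}
where the $B_l$ are the Bernoulli numbers. It is usually written with $\tau=i\alpha/\pi$, $\alpha>0$. For $\alpha=\pi$ and $m$ odd it reduces to Lerch's formula \cite{lerch}, according to which
\begin{equation}\label{lerch}
\zeta(2m+1)+2\sum_{n=1}^{\infty}\frac{1}{n^{2m+1}(e^{2\pi n}-1)}\in\Q\,\pi^{2m+1}.
\end{equation}

The transcendence results that have been drawn from \eqref{ram} concern several numbers at a time. Gun, Murty and Rath \cite{gmr} showed that $F_m(\tau)-\tau^{2m}F_m(-1/\tau)$ is transcendental for all but finitely many algebraic $\tau$. Dixit and Maji \cite{dixitmaji}, and then Dixit, Gupta, Kumar and Maji \cite{dgkm}, generalized \eqref{ram} and found lists of odd zeta values and Lambert series in which at least one member is transcendental. The authors of \cite{dgkm} call for a closer study of these series. For the Eisenstein series, which correspond to negative $m$, one has Nesterenko's theorem \cite{nesterenko}. Its proof needs integral Fourier coefficients and does not apply to $F_m$.

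In December 2026, OpenAI announced that $\pi,\zeta(3),\zeta(5),\dots$ are algebraically independent \cite{oaizeta}. It also announced a general theorem which describes the relations among periods by means of Mumford--Tate groups \cite{oaimono,oailean}. This has since been applied to mixed Tate motives \cite{goel}, to Gamma values and Dirichlet $L$-values \cite{xiang}, and to Ising integrals \cite{ising}. The result on zeta values shows that the series in \eqref{lerch} is transcendental for odd $m$. It does not decide the nature of
\begin{equation}\label{examples}
\sum_{n=1}^{\infty}\frac{1}{n^{5}(e^{2\pi n}-1)},\qquad\sum_{n=1}^{\infty}\frac{1}{n^{3}(e^{2\pi n\sqrt2}-1)},\qquad\sum_{n=1}^{\infty}\frac{1}{n^{3}\sinh(\pi n)},
\end{equation}
and we know of no earlier proof that any given one of these is irrational. We shall see that all three are transcendental.

\begin{remark}\label{status}
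The independence results below are all deduced from the period theorem, which is stated as Theorem \ref{period}. That theorem comes with a Lean development but has not been refereed. Our formulation is based on the accounts in \cite[Section 4]{xiang} and \cite{ising}, and we have not checked its proof. A reader who prefers may take it as a hypothesis. We add no new Diophantine approximation argument. Our work consists in finding how the Mumford--Tate group moves the Lambert series, and this part does not depend on the period theorem.
\end{remark}

Let $\Ha$ be the set of $\tau\in\HH$ for which $j(\tau)$ is algebraic. It contains all imaginary quadratic $\tau$, which we call CM points. Its other elements are transcendental, by Schneider's theorem. Two points are \emph{isogenous} if they are equivalent under $\mathrm{GL}_2(\Q)$. Let $\PP$ be the field generated over $\Qb$ by the periods of all smooth projective varieties over $\Qb$. It contains $\pi$ and $\Gamma(1/4)^4$. For $\tau\in\Ha$ it also contains $\tau$, $\bar\tau$ and the values $E_2(\tau)$, $E_4(\tau)$, $E_6(\tau)$ of the Eisenstein series.

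Our first result has no exceptional cases.

\begin{theorem}\label{every}
For every $\tau\in\Ha$, the numbers $F_1(\tau),F_2(\tau),F_3(\tau),\dots$ are algebraically independent over $\PP$.
\end{theorem}

Values at different points can be related, as \eqref{ram} shows. The next theorem says that at CM points all relations come from identities of the same shape as \eqref{ram} and \eqref{lerch}.

\begin{theorem}\label{cmrel}
The ideal of polynomial relations over $\PP$ among the numbers $\zeta(2m+1)$ and $F_m(\tau)$, where $m\geq1$ and $\tau$ runs over all CM points, is generated by the valid identities of the form
\begin{equation}\label{shape}
\sum_{\nu=1}^{r}c_\nu\Big(\frac12\zeta(2m+1)+F_m(\tau_\nu)\Big)=c_0\,(2\pi i)^{2m+1},
\end{equation}
in which $c_0,\dots,c_r$ and $\tau_1,\dots,\tau_r$ lie in one imaginary quadratic field.
\end{theorem}

In Ramanujan's setting of real $\alpha$, we can list the relations when the points are not isogenous.

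\begin{theorem}\label{real}
Let $\alpha_1,\dots,\alpha_r>0$ be such that the $i\alpha_\nu/\pi$ are pairwise non-isogenous points of $\Ha$. For example, one may take $\alpha_\nu=\pi\sqrt{d_\nu}$ with distinct squarefree integers $d_\nu\geq1$. Then the numbers
\begin{equation*}
\zeta(2m+1),\qquad\sum_{n=1}^{\infty}\frac{1}{n^{2m+1}(e^{2\alpha_\nu n}-1)}\qquad(m\geq1,\ 1\leq\nu\leq r)
\end{equation*}
are algebraically independent over $\PP$, once Lerch's series \textup{(}$\alpha_\nu=\pi$, $m$ odd\textup{)} are left out.
\end{theorem}

Thus for even $m$ no polynomial identity with algebraic coefficients connects $\zeta(2m+1)$, $\pi$, $\Gamma(1/4)$ and the series in \eqref{lerch}.

Now let
\begin{equation*}
C_m:=\sum_{n=1}^{\infty}\frac{e^{\pi n}}{n^{2m+1}(e^{2\pi n}-1)},\qquad D_m:=\sum_{n=1}^{\infty}\frac{(-1)^n}{n^{2m+1}(e^{2\pi n}-1)}.
\end{equation*}
The case $N=1$, $\alpha=\beta=\pi$ of \cite[Theorem 1.6]{dgkm} gives
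\begin{equation}\label{half}
(-1)^mC_m-D_m+\tfrac12(1-4^{-m})\zeta(2m+1)\in\Q\,\pi^{2m+1}.
\end{equation}
It is concluded in \cite[Corollary 1.7]{dgkm} that at least one of $\zeta(2m+1)$, $C_m$, $D_m$ is transcendental. In fact all three are, and \eqref{half} accounts for every relation among them.

\begin{theorem}\label{three}
For each $m\geq1$ choose any two of $\zeta(2m+1)$, $C_m$, $D_m$. The numbers so chosen are algebraically independent over $\PP$.
\end{theorem}

We turn to the derivatives of $F_m$. Put
\begin{equation}\label{defG}
G_m(\tau):=f_m(\tau)+\frac{\zeta(2m+2)}{2\pi i}\,\tau^{2m+1},
\end{equation}
and define a polynomial $\GG_m(\tau)=\GG_m(\tau;X)$ and numbers $g_{a,b}(\tau)$ by
\begin{equation}\label{defGG}
\GG_m(\tau;X):=\sum_{l=0}^{2m}\frac{G_m^{(l)}(\tau)}{l!}(X-\tau)^l=\sum_{a+b=2m}g_{a,b}(\tau)(X-\tau)^a(X-\bar\tau)^b.
\end{equation}
Throughout, $a$ and $b$ are non-negative integers. Note that
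\begin{equation}\label{extreme}
G_m(\tau)=\GG_m(\tau;\tau)=(\tau-\bar\tau)^{2m}g_{0,2m}(\tau).
\end{equation}
For $\tau\in\Ha$, the derivatives $F_m^{(l)}(\tau)$ with $l>2m$ lie in $\PP$, since they are polynomials in $2\pi i$, $E_2(\tau)$, $E_4(\tau)$ and $E_6(\tau)$. The lower derivatives are governed by the lattice sums
\begin{equation*}
Z^{\varphi}_{a,b}(\tau):=\sum_{(c,d)\neq(0,0)}\frac{\varphi(c,d)}{(c\tau+d)^{a+1}(c\bar\tau+d)^{b+1}}\qquad(a+b\geq1),
\end{equation*}
where $\varphi:\Z^2\to\Qb$ is periodic modulo some integer. We write $Z_{a,b}$ when $\varphi=1$.

\begin{theorem}\label{master}
Let $\tau_1,\dots,\tau_r\in\Ha$ be pairwise non-isogenous. The following numbers, in which $a+b=2m$ and $m$ runs over the positive integers, are jointly algebraically independent over $\PP$:
\begin{enumerate}
\item[(i)] the $\zeta(2m+1)$;
\item[(ii)] all the $g_{a,b}(\tau_\nu)$, if $\tau_\nu$ is not a CM point;
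\item[(iii)] the $g_{a,b}(\tau_\nu)$ with $a\neq b$ and $Z_{a,b}(\tau_\nu)\neq0$, if $\tau_\nu$ is a CM point.
\end{enumerate}
In particular, if no $\tau_\nu$ is a CM point, then the $\zeta(2m+1)$ and the $F_m^{(l)}(\tau_\nu)$ with $0\leq l\leq2m$ are algebraically independent over $\PP$.
\end{theorem}

\begin{theorem}\label{onecm}
Let $\tau$ be a CM point, let $K=\Q(\tau)$, and let $u\in\{2,4,6\}$ be the number of roots of unity which preserve the lattice $\Z\tau+\Z$. Let $a+b$ be even and positive.
\begin{enumerate}
\item[(i)] If $u\nmid a-b$, then $g_{a,b}(\tau)\in(2\pi i)^{a+b+1}K$.
\item[(ii)] The $g_{a,b}(\tau)$ with $u\mid a-b$ are algebraically independent over $\PP$ after finitely many of them are removed. None need be removed if $\Z\tau+\Z$ is the ring of integers of a field of class number one.
\end{enumerate}
\end{theorem}

The same argument applies to the lattice sums themselves.

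\begin{theorem}\label{lattice}
For each $(a,b)$ in some set of pairs with $a\leq b$ and $b\geq1$, let $L_{a,b}\neq0$ be a finite linear combination, with coefficients in $\PP$, of sums $Z^{\varphi}_{a,b}(\tau)$ with $\tau\in\Ha$. Then the $L_{a,b}$ are algebraically independent over $\PP$.
\end{theorem}

\begin{corollary}\label{hecke}
Let $\psi$ be a Hecke character modulo $\mathfrak f$ of an imaginary quadratic field. Suppose that $\psi((\beta))=\beta^{\ell}$ for $\beta\equiv1\pmod{\mathfrak f}$, where $\ell\geq0$ is an integer. Then the values $L(\psi,s)$ at the integers $s\geq\max(2,\ell+1)$ are algebraically independent over $\PP$. In particular, this holds for $L(E,2),L(E,3),\dots$ when $E$ is an elliptic curve over $\Q$ with complex multiplication.
\end{corollary}

Several ingredients of the proofs are known. The cohomology classes that we use are Beilinson's Eisenstein classes \cite{beilinson}, which Deninger \cite{deninger} related to Hecke $L$-values. Identity \eqref{realpart} is found in equivalent forms in \cite{brown,osullivan}. Lemma \ref{move} belongs to the theory of unipotent radicals of Mumford--Tate and differential Galois groups \cite{andre,bertrand}. Its counterpart for logarithms is in the proof of \cite[Lemma 4.3]{xiang}.

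Section \ref{prelim} recalls the Hodge theory that we need and states the period theorem. Section \ref{analytic} connects the Lambert series with the lattice sums and shows when the latter are non-zero. Section \ref{geometry} realizes these numbers as periods, and Section \ref{group} computes the action of the Mumford--Tate group. The results stated above are proved in Section \ref{proofs}, and Section \ref{con} lists what remains open.

\section{Preliminaries}\label{prelim}
A \emph{pair} $(W,A)$ consists of a variety $W$ and a closed subvariety $A$, both defined over $\Qb$. The group $H=H^k(W(\C),A(\C);\Q)$ carries a mixed Hodge structure whose types $(p,q)$ satisfy $0\leq p,q\leq k$. We denote its filtrations by $\mathsf F$ and $\mathsf W$. A class in $H_\C$ is \emph{algebraic} if it comes from algebraic de Rham cohomology over $\Qb$. Its coordinates in a basis of $H$ are its periods.

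For any mixed Hodge structure $H$ one has Deligne's decomposition \cite[Section 3.1]{ps} of $H_\C$ into the spaces
\begin{equation}\label{ipq}
I^{p,q}=\mathsf F^p\cap\mathsf W_{p+q}\cap\Big(\overline{\mathsf F^q}\cap\mathsf W_{p+q}+\sum_{l\geq2}\overline{\mathsf F^{q-l+1}}\cap\mathsf W_{p+q-l}\Big).
\end{equation}
It is functorial and lifts the Hodge decomposition of $\mathrm{gr}^{\mathsf W}H$. For $s,t\in\C^\times$, let $h(s,t)$ act on $I^{p,q}$ as multiplication by $s^pt^q$. The Mumford--Tate group $\MT(H)$ is the smallest algebraic subgroup of $\mathrm{GL}(H)$ which is defined over $\Q$ and whose complex points include all the $h(s,t)$. It preserves every mixed Hodge substructure of $H$.

The following is the period theorem discussed in Remark \ref{status}. Its statement was predicted by Grothendieck's period conjecture.

\begin{theorem}[OpenAI \cite{oaimono,oailean}]\label{period}
Let $H$ be a finite direct sum of cohomology groups of pairs, and let $\omega_1,\dots,\omega_r\in H_\C$ be algebraic classes. Let $\Phi$ be a polynomial function on $H_\C^r$ whose coefficients, in a basis of $H$, are algebraic. If $\Phi(\omega_1,\dots,\omega_r)=0$, then $\Phi(g\omega_1,\dots,g\omega_r)=0$ for all $g\in\MT(H)(\C)$.
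\end{theorem}

We need the zeta motive of Dupont \cite{dupont}. For each $k\geq2$ he constructs a pair whose group $H=H^k$ is an extension of $\Q(-2)\oplus\dots\oplus\Q(-k)$ by $\Q(0)=\Q v_0$. By his computation of its period matrix, $\mathsf F^k$ is spanned by an algebraic class
\begin{equation}\label{zetaclass}
\omega=(2\pi i)^ke+\zeta(k)v_0,\qquad e\in H\setminus\Q v_0.
\end{equation}

Finally, let $V_w$ be the space of rational polynomials in $X$ of degree at most $w$. A matrix $\gamma\in\mathrm{SL}_2(\Z)$ with automorphy factor $J(\gamma,X)$ acts by $(p|\gamma)(X)=J(\gamma,X)^wp(\gamma X)$. For $a+b=w$ we have
\begin{equation}\label{slash}
\big((X-\gamma z)^a(X-\gamma\bar z)^b\big)\big|\gamma=J(\gamma,z)^{-a}J(\gamma,\bar z)^{-b}(X-z)^a(X-\bar z)^b.
\end{equation}
We write $\bar p$ for the polynomial with conjugate coefficients. If $w\geq1$, no non-zero element of $V_{w,\C}$ is fixed by a principal congruence subgroup $\Gamma(M)$. Indeed, invariance under $X\mapsto X+M$ makes $p$ constant, and a lower triangular matrix then gives $(MX+1)^wp=p$. For $\tau\in\HH$, we denote by $V_w(\tau)$ the Hodge structure on $V_w$ in which $(X-\tau)^a(X-\bar\tau)^b$ has type $(a,b)$.

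\section{Some results on Lambert series and lattice sums}\label{analytic}
Let $w\geq1$, and let $\varphi$ be periodic modulo $M$. Define
\begin{gather}
R^\varphi_w(z)=R^\varphi_w(z;X):=\frac{\operatorname{Im}z}{2\pi}\sum_{a+b=w}Z^\varphi_{a,b}(z)(X-z)^a(X-\bar z)^b,\label{defR}\\
\mathcal E^\varphi(z):=\frac{w+1}{4\pi i}\sum_{(c,d)\neq(0,0)}\frac{\varphi(c,d)}{(cz+d)^{w+2}}.\notag
\end{gather}
The superscript is again dropped when $\varphi=1$.

\begin{lemma}\label{dR}
We have $R^\varphi_w(\gamma z)|\gamma=R^\varphi_w(z)$ for $\gamma\in\Gamma(M)$, and
\begin{equation*}
dR^\varphi_w=\mathcal E^\varphi(z)(X-z)^w\,dz+\overline{\mathcal E^{\bar\varphi}(z)}\,(X-\bar z)^w\,d\bar z.
\end{equation*}
\end{lemma}
\begin{proof}
Rearranging the series gives $Z^\varphi_{a,b}(\gamma z)=J(\gamma,z)^{a+1}J(\gamma,\bar z)^{b+1}Z^\varphi_{a,b}(z)$. Together with \eqref{slash}, this proves the first claim.

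Next put $\xi=(X-z)/(cz+d)$ and $\eta=(X-\bar z)/(c\bar z+d)$, so that
\begin{equation*}
\eta-\xi=\frac{(z-\bar z)(cX+d)}{|cz+d|^2}.
\end{equation*}
Summing a geometric progression, we see that $(c,d)$ contributes $\varphi(c,d)(\eta^{w+1}-\xi^{w+1})/(cX+d)$ to $4\pi iR^\varphi_w$. Now $\partial\xi/\partial z=-(cX+d)(cz+d)^{-2}$ and $\partial\eta/\partial\bar z=-(cX+d)(c\bar z+d)^{-2}$. The second claim follows by termwise differentiation.
\end{proof}

Ramanujan's formula enters through the next lemma.

\begin{lemma}\label{cocycle}
Let $w=2m$. Then $d\GG_m=\mathcal E(z)(X-z)^w\,dz$. For $\gamma\in\mathrm{SL}_2(\Z)$, the polynomial
\begin{equation*}
r_\gamma:=\GG_m(\gamma z)|\gamma-\GG_m(z)
\end{equation*}
is independent of $z$ and lies in $(2\pi i)^{w+1}V_w$. Moreover,
\begin{equation}\label{realpart}
\GG_m(z)+\overline{\GG_m(z)}=R_w(z).
\end{equation}
\end{lemma}
\begin{proof}
The Fourier expansion of the Eisenstein series gives
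\begin{equation*}
w!\,\mathcal E(z)=(w+1)!\,\frac{\zeta(w+2)}{2\pi i}+(2\pi i)^{w+1}\sum_{n=1}^\infty\sigma_{w+1}(n)e^{2\pi inz}=G_m^{(w+1)}(z).
\end{equation*}
Differentiating the first sum in \eqref{defGG} now gives the formula for $d\GG_m$. By \eqref{slash} and the modularity of $\mathcal E$, the derivative of $r_\gamma$ in $z$ vanishes. Putting $X=z$, we find that
\begin{equation*}
r_\gamma(z)=J(\gamma,z)^wG_m(\gamma z)-G_m(z).
\end{equation*}
For $\gamma z=z+1$, this polynomial lies in $(2\pi i)^{w+1}\Q[z]$ by Euler's evaluation of $\zeta(w+2)$. For $\gamma z=-1/z$ it does so by \eqref{ram}, whose terms $l=0$ and $l=m+1$ are cancelled by the last term of \eqref{defG}. The general case follows from $r_{\gamma\delta}=r_\gamma|\delta+r_\delta$.

By Lemma \ref{dR}, the difference of the two sides of \eqref{realpart} is independent of $z$. It is fixed by $\mathrm{SL}_2(\Z)$, because $w+1$ is odd and so $r_\gamma+\bar r_\gamma=0$. Hence it is zero.
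\end{proof}

\begin{lemma}\label{axis}
Let $y>0$ and $m\geq1$. Then $Z_{0,2m}(iy)=0$ if and only if $y=1$ and $m$ is odd.
\end{lemma}
\begin{proof}
Put $w=2m$, and take $z=X=iy$ in \eqref{realpart}. The right side becomes $(-1)^m(2y)^{w+1}Z_{0,w}(iy)/(4\pi)$. The left side becomes $\GG_m(iy;iy)+\overline{\GG_m(iy;-iy)}$. The Taylor polynomial of degree $w$ of $X^{w+1}$ at $z$ is $X^{w+1}-(X-z)^{w+1}$. So the last term of \eqref{defG} contributes $(-1)^m(2y)^{w+1}\zeta(w+2)/(2\pi)$ to the left side. Adding the contribution of $f_m$, we obtain
\begin{equation*}
Z_{0,w}(iy)=2\zeta(w+2)+(-1)^m\,U(y),
\end{equation*}
where
\begin{equation*}
U(y)=\frac{4\pi}{(2y)^{w+1}}\bigg\{\zeta(w+1)+\sum_{n=1}^{\infty}\sigma_{-w-1}(n)e^{-2\pi ny}\bigg(1+\sum_{l=0}^{w}\frac{(4\pi ny)^l}{l!}\bigg)\bigg\}.
\end{equation*}
Every term of $U(y)$ is positive and strictly decreasing in $y$. Hence $Z_{0,w}(iy)$ is positive if $m$ is even, and strictly increasing if $m$ is odd. Multiplying the lattice $\Z[i]$ by $i$ shows that $Z_{0,w}(i)=(-1)^mZ_{0,w}(i)$, which completes the proof.
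\end{proof}

\begin{lemma}\label{nonzero}
Let $\tau$ and $u$ be as in Theorem \textup{\ref{onecm}}. Then $Z_{a,b}(\tau)\neq0$ for all but finitely many $(a,b)\neq(0,0)$ with $u\mid a-b$. There is no exception if $\Z\tau+\Z$ is the ring of integers of a field of class number one.
\end{lemma}
\begin{proof}
In the latter case
\begin{equation*}
Z_{a,b}(\tau)=u\prod_{(\varpi)}\big(1-\varpi^{-a-1}\bar\varpi^{-b-1}\big)^{-1}\neq0,
\end{equation*}
where the product runs over the prime ideals and converges absolutely.

In general we may move $\tau$ into the standard fundamental domain, since this multiplies $Z_{a,b}$ by a non-zero factor. The points $i$ and $(\pm1+i\sqrt3)/2$ have just been treated. If $|\tau|>1$, the only shortest vectors of the lattice are $\pm1$, and $Z_{a,b}(\tau)\to2$ as $a+b\to\infty$. At the remaining points $|\tau|=1$ and the shortest vectors are $\pm1,\pm\tau$. Then
\begin{equation*}
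Z_{a,b}(\tau)=2(1+\tau^{b-a})+O(\theta^{a+b})
\end{equation*}
for some $\theta<1$. Here $\tau$ is algebraic and is not a root of unity. Baker's bound for linear forms in logarithms \cite[Theorem 3.1]{baker} therefore gives $|1+\tau^{b-a}|\geq(|b-a|+2)^{-C}$, with $C$ depending only on $\tau$. The lemma follows.
\end{proof}

\section{The Lambert series as periods}\label{geometry}
By an \emph{extension datum} we mean a tuple $(H,k,V,\omega,\omega')$ with the following properties.
\begin{itemize}
\item $H$ is the $k$th cohomology group of a pair.
\item $V\subset H$ is a mixed Hodge substructure which is pure of some weight $w<k$.
\item $\omega,\omega'\in\mathsf F^k$ are algebraic classes, and $v:=\omega+\overline{\omega'}$ lies in $V_\C$.
\end{itemize}
We call $v$ the \emph{regulator} of the datum. The datum is \emph{rational} if
\begin{equation*}
\omega=(2\pi i)^k(e+x)\qquad\text{with }e\in H,\ x\in V_\C.
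\end{equation*}
For odd $k$, the class \eqref{zetaclass} gives a rational datum with $V=\Q v_0$, $\omega'=\omega$ and regulator $2\zeta(k)v_0$. We call it the \emph{zeta datum}.

\begin{lemma}\label{datum}
Let $\tau\in\Ha$, $w\geq1$ and $\varphi$ be given. There is an extension datum with $k=w+1$, $V=V_w(\tau)$ and regulator $R^\varphi_w(\tau)$. If $\varphi=1$ and $w=2m$, then it is rational, and
\begin{equation}\label{lambertclass}
\omega=(2\pi i)^{2m+1}e+\GG_m(\tau),\qquad e\in H\setminus V.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ be periodic modulo $M\geq3$. Let $W$ be the $w$-fold fibre power of the universal elliptic curve over the open modular curve $\Gamma(M)\backslash\HH$. Let $A$ be the fibre over the image of $\tau$. Since $j(\tau)$ is algebraic, $(W,A)$ is a pair. We take $H=H^{w+1}(W,A)$.

We have $W(\C)=\Gamma(M)\backslash(\HH\times T)$, where $T=(\mathbb R^2/\Z^2)^w$ has real coordinates $s_l,t_l$. The complex coordinates are $z$ and $\xi_l=s_l+zt_l$. A matrix $\gamma$ sends $(z,\xi)$ to $(\gamma z,\xi/J(\gamma,z))$, and so acts on $T$ by a linear automorphism. Identify $H^w(T,\C)$ with the $w$-forms having constant coefficients. Comparing coefficients of $z$ shows that the rule
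\begin{equation*}
\iota\big((X-z)^w\big)=(ds_1+z\,dt_1)\wedge\dots\wedge(ds_w+z\,dt_w)
\end{equation*}
defines an injective linear map $\iota:V_w\to H^w(T,\Q)$. By \eqref{slash}, $\gamma^*\iota(p)=\iota(p|\gamma)$. By polarization, $\iota((X-\tau)^a(X-\bar\tau)^b)$ has type $(a,b)$ on $A$.

Composing $\iota$ with the connecting map $\partial:H^w(A)\to H$ thus gives a morphism $V_w(\tau)\to H$. The kernel of $\partial$ consists of restrictions of classes on $W$, and these are fixed by $\Gamma(M)$. So $\partial\iota$ is injective, and we use it to regard $V_w(\tau)$ as a substructure of $H$.

The Eisenstein series $(2\pi i)^{-w-1}\mathcal E^\varphi$ has weight $w+2$ and algebraic Fourier coefficients. Therefore
\begin{equation*}
\omega_\varphi:=\mathcal E^\varphi(z)\,dz\wedge d\xi_1\wedge\dots\wedge d\xi_w
\end{equation*}
is a regular form of top degree on $W$, defined over $\Qb$, with logarithmic poles at infinity (see \cite{beilinson,scholl}). It restricts to zero on $A$, and so defines an algebraic class in $\mathsf F^{w+1}H_\C$. We take $\omega=\omega_\varphi$ and $\omega'=\omega_{\bar\varphi}$. By Lemma \ref{dR}, the $w$-form $\iota(R^\varphi_w(z))$ descends to $W(\C)$, and its differential is $\omega_\varphi+\overline{\omega_{\bar\varphi}}$. Stokes' theorem gives $\omega+\overline{\omega'}=\partial\iota(R^\varphi_w(\tau))$ in $H_\C$. This proves the first assertion.

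Now let $\varphi=1$ and $w=2m$, and consider the form $\Theta=\iota(\GG_m(z))$ on $\HH\times T$. By Lemma \ref{cocycle}, $d\Theta=\omega$ and $\gamma^*\Theta=\Theta+\iota(r_\gamma)$. The open modular curve retracts onto a wedge of loops based at the image of $\tau$. Hence $H_{w+1}(W,A)$ is generated by the images of the chains $\Sigma=[\tau,\gamma\tau]\times\sigma$, where $\gamma\in\Gamma(M)$ and $\sigma$ is an integral $w$-cycle on $T$. The boundary of $\Sigma$ in $A=\{\tau\}\times T$ is $\sigma'-\{\tau\}\times\sigma$, where $\sigma'=\gamma^{-1}(\{\gamma\tau\}\times\sigma)$. Thus
\begin{equation*}
\int_\Sigma\omega=\int_{\sigma'}\gamma^*\Theta-\int_{\{\tau\}\times\sigma}\Theta=\int_{\partial\Sigma}\iota(\GG_m(\tau))+\int_{\sigma'}\iota(r_\gamma).
\end{equation*}
The last integral lies in $(2\pi i)^{w+1}\Q$. This gives \eqref{lambertclass} with $e\in H$. If $e$ were in $V$, then $\omega$ would lie in $\mathsf F^{w+1}\cap V_\C=0$, and $R_w(\tau)$ would vanish. That is impossible, since $Z_{m,m}(\tau)>0$.
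\end{proof}

\begin{lemma}\label{simple}
Let $\tau\in\Ha$ and $w=2m\geq2$.
\begin{enumerate}
\item[(i)] If $\tau$ is not a CM point, then $V_w(\tau)$ is a simple Hodge structure. It is isomorphic to $V_w(\tau')$ only if $\tau'$ is isogenous to $\tau$.
\item[(ii)] If $\tau$ is a CM point, then $V_w(\tau)$ is the direct sum of a line of type $(m,m)$ and of simple planes of types $\{(a,b),(b,a)\}$, $a<b$. The isomorphism class of any one of these planes determines the isogeny class of $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $\tau$ is transcendental, so $(X-\tau)^w$ lies in no proper subspace defined over $\Q$. A proper Hodge substructure therefore has no part of type $(w,0)$. Its elements are then rational polynomials which vanish at $\bar\tau$, so they are zero.

An isomorphism $V_w(\tau)\to V_w(\tau')$ is a rational linear map which takes the line of $(X-\tau)^w$ to the line of $(X-\tau')^w$. The first line is a generic point over $\Q$ of the rational normal curve $z\mapsto\C(X-z)^w$. So the map preserves this curve. It induces an automorphism of $\mathbb P^1$ over $\Q$ which takes $\tau$ to $\tau'$.

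(ii) The span of $(X-\tau)^a(X-\bar\tau)^b$ and its conjugate is defined over $\Q$. If $a\neq b$, the field of definition of the line of type $(a,b)$ is $\Q(\tau)$. So the plane is simple and determines $\Q(\tau)$. Any two CM points in the same field are isogenous.
\end{proof}

\section{The action of the Mumford--Tate group}\label{group}
Take finitely many extension data $(H_\nu,k_\nu,V_\nu,\omega_\nu,\omega'_\nu)$, with weights $w_\nu$ and regulators $v_\nu$. Put $\VV=\bigoplus V_\nu$. We make $\VV$ a Hodge structure by giving an element of type $(a,b)$ in $V_{\nu,\C}$ the \emph{shifted type} $(a-k_\nu,b-k_\nu)$. In our two examples the shifted types are
\begin{equation}\label{types}
(-k,-k)\ \text{ for }v_0,\qquad(-b-1,-a-1)\ \text{ for }(X-\tau)^a(X-\bar\tau)^b.
\end{equation}

\begin{lemma}\label{move}
Let $\Phi$ be a polynomial function on $\bigoplus H_{\nu,\C}$ whose coefficients, in rational bases, lie in $\PP$. Suppose that $\Phi$ vanishes at $(\omega_\nu)_\nu$. Then $\Phi$ vanishes on $(\omega_\nu)_\nu+\TT$, where $\TT\subset\VV_\C$ is a complex subspace with the following properties.
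\begin{enumerate}
\item[(i)] For every shifted type, $\TT$ contains the component of $(v_\nu)_\nu$ of that type.
\item[(ii)] Suppose that all the data are rational, say $\omega_\nu=(2\pi i)^{k_\nu}(e_\nu+x_\nu)$. Then there is a rational Hodge substructure $N\subset\VV$ such that
\begin{equation*}
\TT=\big\{\big((2\pi i)^{k_\nu}y_\nu\big)_\nu:(y_\nu)_\nu\in N_\C\big\}\qquad\text{and}\qquad(x_\nu)_\nu\in\VV+N_\C.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
After clearing denominators, the coefficients of $\Phi$ are polynomials over $\Qb$ in the periods of some $H_0$, which is a finite sum of cohomology groups of smooth projective varieties. Let $H=H_0\oplus\bigoplus H_\nu$. Let $\mathcal N$ be the set of $g\in\MT(H)(\C)$ which act trivially on $\mathrm{gr}^{\mathsf W}H$ and satisfy $g\omega_\nu-\omega_\nu\in V_{\nu,\C}$ for all $\nu$.

Such a $g$ preserves every pure substructure of $H$, and hence acts trivially on it. In particular, it is the identity on $H_0$ and on each $V_\nu$. It follows that $\mathcal N$ is an algebraic group and that $g\mapsto(g\omega_\nu-\omega_\nu)_\nu$ is a homomorphism $\mathcal N\to\VV_\C$. Its image $\TT$ is an algebraic subgroup of $\VV_\C$, and is therefore a subspace. Since $\mathcal N$ fixes $H_0$, Theorem \ref{period} shows that $\Phi$ vanishes on $(\omega_\nu)_\nu+\TT$.

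(i) We drop the index $\nu$ in computations. We have $\omega=v-\overline{\omega'}$ and $v\in\overline{\mathsf F^0}\cap\mathsf W_{k-1}$. So \eqref{ipq} shows that $\omega\in I^{k,k}$, and likewise $\omega'\in I^{k,k}$. If $g\in\mathcal N$ and $g\omega=\omega+y$, then
\begin{equation*}
h(s,t)\,g\,h(s,t)^{-1}\omega=\omega+(st)^{-k}h(s,t)y.
\end{equation*}
Thus $h(s,t)$ normalizes $\mathcal N$, and $\TT$ is the direct sum of its parts of the various shifted types.

Let $h=h(2,2)$. It acts on $\mathrm{gr}^{\mathsf W}_lH$ by the rational scalar $2^l$. As $\MT(H)$ is defined over $\Q$, it contains the complex conjugate $\bar h$, and $h^{-1}\bar h$ acts trivially on $\mathrm{gr}^{\mathsf W}H$. Now
\begin{equation*}
\bar h\omega=2^wv-4^k\overline{\omega'}=4^k\omega+(2^w-4^k)v,
\end{equation*}
so that $h^{-1}\bar h\,\omega=\omega+(1-2^{2k-w})v$. Hence $h^{-1}\bar h\in\mathcal N$, and $((1-2^{2k_\nu-w_\nu})v_\nu)_\nu\in\TT$. The factor $1-2^{2k-w}$ is non-zero and is determined by the shifted type. This proves (i).

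(ii) Here $g\omega-\omega=(2\pi i)^k(ge-e)$ whenever $g$ is trivial on $V$. So the group $\mathcal N$ and the homomorphism $g\mapsto(ge_\nu-e_\nu)_\nu$ are defined over $\Q$. The image of this homomorphism is therefore $N_\C$ for a rational subspace $N\subset\VV$, and $\TT$ has the stated form. Since $\TT$ is graded by shifted types, so is $N_\C$. Thus $N$ is a Hodge substructure.

For $\sigma\in\operatorname{Aut}(\C)$, the conjugate $h^\sigma$ also lies in $\MT(H)(\C)$ and agrees with $h$ on $\mathrm{gr}^{\mathsf W}H$. It multiplies $e+\sigma x$ by $4^k$. A computation like the one above gives
\begin{equation*}
h^{-1}h^\sigma e=e+(2^{2k-w}-1)(\sigma x-x).
\end{equation*}
As before, it follows that $(\sigma x_\nu-x_\nu)_\nu\in N_\C$. So the image of $(x_\nu)_\nu$ in $(\VV/N)_\C$ is fixed by $\operatorname{Aut}(\C)$, and is therefore rational.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}
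A polynomial involves only finitely many numbers. So we fix points $\tau_1,\dots,\tau_r\in\Ha$ and let $m$ range over $1,\dots,m_0$. Apply Lemma \ref{move} to the zeta data with $k=2m+1$ and to the rational data \eqref{lambertclass} at the points $\tau_\nu$. In each of these data $e\notin V$, so there is a rational linear projection $H\to V$ which kills $e$. It takes $\omega$ to $\zeta(2m+1)v_0$ or to $\GG_m(\tau_\nu)$. Composing with these projections, and identifying $v_0$ with $1$, we get the following principle.

\medskip
\emph{A polynomial on $\VV_\C$ with coefficients in $\PP$ which vanishes at}
\begin{equation*}
\Pi:=\big(\zeta(2m+1),\,\GG_m(\tau_\nu)\big)_{m,\nu}
\end{equation*}
\emph{vanishes on $\Pi+\TT$, where $\TT$ is as in Lemma \textup{\ref{move}} for the regulators $2\zeta(2m+1)$ and $R_{2m}(\tau_\nu)$.}
\medskip

Each of the numbers $F_m^{(l)}(\tau_\nu)$ with $l\leq2m$, $G_m(\tau_\nu)$ and $g_{a,b}(\tau_\nu)$ is the value at $\Pi$ of an affine function with coefficients in $\PP$, given by \eqref{defG} and \eqref{defGG}. A family of such numbers is thus algebraically independent over $\PP$ as soon as translation by $\TT$ can give its members arbitrary values. By \eqref{types} and Lemma \ref{move}(i), the following two translations are available for each $m$ and each $t\in\C$.
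\begin{enumerate}
\item[(A)] Take $t$ times the component of shifted type $(-2m-1,-2m-1)$. This adds $2t\zeta(2m+1)$ to $\zeta(2m+1)$, and adds a multiple of $(X-\tau_\nu)^{2m}(X-\bar\tau_\nu)^{2m}$ to $\GG_{2m}(\tau_\nu)$. It changes no other zeta value and, by \eqref{extreme}, none of the $G_{m'}(\tau_\nu)$.
\item[(B)] Take $t$ times the component of shifted type $(-2m-1,-1)$. For every $\nu$, this adds
\begin{equation*}
t\,\frac{(2i)^{2m}}{2\pi}(\operatorname{Im}\tau_\nu)^{2m+1}Z_{0,2m}(\tau_\nu)
\end{equation*}
to $G_m(\tau_\nu)$. It changes no zeta value and no $G_{m'}(\tau_\nu)$ with $m'\neq m$.
\end{enumerate}

\begin{proof}[Proof of Theorem \textup{\ref{every}}]
By \eqref{defG}, $F_m(\tau)$ differs from $G_m(\tau)-\frac12\zeta(2m+1)$ by an element of $\PP$. So translation (A) adds $-t\zeta(2m+1)$ to $F_m(\tau)$, and fixes $F_{m'}(\tau)$ for $m'\neq m$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{cmrel}}]
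Let all the $\tau_\nu$ be CM points. We may work with $G_m(\tau_\nu)$ in place of $F_m(\tau_\nu)$, since
\begin{equation}\label{differ}
G_m(\tau)-f_m(\tau)\in(2\pi i)^{2m+1}\Q(\tau).
\end{equation}
Let $\lambda$ be the linear map on $\VV_\C$ which keeps the zeta coordinates and evaluates the polynomials in $V_{2m}(\tau_\nu)_\C$ at $X=\tau_\nu$. With $x=(x_\nu)_\nu$ as in Lemma \ref{move}(ii), the coordinates of $\lambda(x)$ are the numbers
\begin{equation*}
(2\pi i)^{-2m-1}\zeta(2m+1),\qquad(2\pi i)^{-2m-1}G_m(\tau_\nu).
\end{equation*}
A relation $\Psi$ among these numbers vanishes on the affine space $\lambda(x)+\lambda(N_\C)$.

For an imaginary quadratic field $K$, let $S_K=\{\nu:\tau_\nu\in K\}$. Let $\VV_{m,K}$ be the sum, over $\nu\in S_K$, of the planes of type $\{(0,2m),(2m,0)\}$ in $V_{2m}(\tau_\nu)$. Let $\VV_0$ be the sum of all the one-dimensional summands of $\VV$, and let $\VV_1$ be the sum of the remaining planes. By Lemma \ref{simple}(ii) and \eqref{types}, no two of the structures $\VV_0$, $\VV_1$, $\VV_{m,K}$ have an isomorphic simple factor. Hence $N$ is the direct sum of its intersections with them.

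The map $\lambda$ kills $\VV_1$. It sends $\VV_{0,\C}$ into the space of the zeta coordinates, and by (A) it sends $(N\cap\VV_0)_\C$ onto that space. It sends $\VV_{m,K}$ into the block $K^{S_K}$ of coordinates belonging to $m$ and $K$. So $\lambda(N_\C)$ is the product of the space of zeta coordinates and of subspaces $\Lambda_{m,K}\subset\C^{S_K}$, each defined over its field $K$. Since $x\in\VV+N_\C$, the corresponding block of $\lambda(x)$ lies in $K^{S_K}+\Lambda_{m,K}$.

The affine space $\lambda(x)+\lambda(N_\C)$ is therefore cut out by affine linear equations, each of which involves a single block and has coefficients in the field $K$ of that block. These equations generate its ideal, which contains $\Psi$. They hold at $\lambda(x)$, and by \eqref{differ} they are identities of the form \eqref{shape}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{master}}]
Decompose $\VV$ into simple summands as in Lemma \ref{simple}. A summand of $V_{2m}(\tau_\nu)$ has shifted weight $-2m-2$. Its dimension is $2m+1$ if $\tau_\nu$ is not a CM point, and at most $2$ otherwise. Since the points are pairwise non-isogenous, that lemma shows that a summand of dimension greater than one is isomorphic to no other summand. So $N$ contains each such summand on which it has a non-zero projection.

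By Lemma \ref{move}(i) and \eqref{defR}, the projection of $N_\C$ on the line of $(X-\tau_\nu)^a(X-\bar\tau_\nu)^b$ is non-zero whenever $Z_{a,b}(\tau_\nu)\neq0$. As $Z_{m,m}(\tau_\nu)>0$, we conclude that $N$ contains $V_{2m}(\tau_\nu)$ if $\tau_\nu$ is not a CM point. It also contains the plane belonging to each number in (iii). So the numbers in (ii) and (iii) can be changed at will while the zeta values stay fixed. By (A), the zeta values can first be given arbitrary values.

For the last assertion, note that an invertible affine change of variables over $\PP$ takes $\zeta(2m+1)$ and the $g_{a,b}(\tau_\nu)$ with $a+b=2m$ to $\zeta(2m+1)$ and the $F_m^{(l)}(\tau_\nu)$ with $l\leq2m$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{real}}]
Put $\tau_\nu=i\alpha_\nu/\pi$. By Lemma \ref{axis}, $Z_{0,2m}(\tau_\nu)\neq0$ for every series that was not left out. So the corresponding $g_{0,2m}(\tau_\nu)$ and the odd zeta values are algebraically independent over $\PP$, by Theorem \ref{master}. Now use \eqref{defG} and \eqref{extreme}.
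\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{three}}]
In view of \eqref{half}, it is enough to treat the family consisting of all $\zeta(2m+1)$ and $C_m$. We have $C_m=F_m(i/2)-F_m(i)$, which differs from $G_m(i/2)-G_m(i)$ by an element of $\PP$. Put $w=2m$. By (A) and (B), we need only show that
\begin{equation*}
\Delta:=2^{-w-1}Z_{0,w}(i/2)-Z_{0,w}(i)\neq0.
\end{equation*}
For odd $m$ this is immediate from Lemma \ref{axis}.

Let $m$ be even. For a lattice $\Lambda$, write $S(\Lambda)=\sum_{0\neq\beta\in\Lambda}\beta^{-1}\bar\beta^{-w-1}$. Then $S(i\Lambda)=S(\Lambda)$, so
\begin{equation*}
\Delta=2S(2\Z+i\Z)-S(\Z[i])=S(2\Z+i\Z)+S(\Z+2i\Z)-S(\Z[i]).
\end{equation*}
The three sublattices of index two in $\Z[i]$ cover each point of $2\Z[i]$ three times, and every other point once. Therefore
\begin{equation*}
\Delta=2S(2\Z[i])-S\big((1+i)\Z[i]\big)=\big(2^{-2m-1}-(-1)^{m/2}2^{-m-1}\big)Z_{0,w}(i).
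\end{equation*}
This is non-zero by Lemma \ref{axis}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{onecm}}]
(i) Choose $\gamma\in\mathrm{SL}_2(\Z)$ which fixes $\tau$ and for which $\varepsilon=J(\gamma,\tau)$ has order $u$. By \eqref{slash},
\begin{equation*}
r_\gamma=\sum_{a+b=2m}(\varepsilon^{b-a}-1)\,g_{a,b}(\tau)(X-\tau)^a(X-\bar\tau)^b.
\end{equation*}
The claim follows, since $r_\gamma\in(2\pi i)^{2m+1}V_{2m}$ by Lemma \ref{cocycle}.

(ii) If $Z_{a,b}(\tau)\neq0$, then the component of the regulator of shifted type $(-b-1,-a-1)$ moves $g_{a,b}(\tau)$ and fixes every other $g_{a',b'}(\tau)$. Now apply Lemma \ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{lattice}}]
Complex conjugation is a homeomorphism from a pair $(W,A)$ to the conjugate pair. It identifies the cohomology $H^c$ of the latter with $H$ as a rational vector space. Under this identification the Hodge filtration of $H^c$ is $\overline{\mathsf F}$, and the algebraic classes of $H^c$ are the conjugates of those of $H$. Thus every extension datum has a conjugate datum $(H^c,k,V,\overline{\omega'},\bar\omega)$. It has the same regulator $v$, but the types $(a,b)$ and $(b,a)$ in $V$ are interchanged.

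Suppose that a polynomial $\Psi$ over $\PP$ vanishes at the $L_{a,b}$. For each of the finitely many sums $Z^\varphi_{a,b}(\tau)$ involved, take the datum of Lemma \ref{datum} with $w=a+b$, together with its conjugate. Choose a rational projection $\rho:H\to V$. Then
\begin{equation}\label{sumform}
R^\varphi_w(\tau)=\rho(\omega)+\rho(\overline{\omega'}).
\end{equation}
By \eqref{defR}, this expresses each $L_{a,b}$ as a linear form over $\PP$ in the periods of the classes $\omega\in H_\C$ and $\overline{\omega'}\in H^c_\C$. So Lemma \ref{move} applies to $\Psi$.

Fix $a\leq b$, and translate by $t$ times the component of shifted type $(-b-1,-a-1)$. Data of weight other than $a+b$ are not affected. In each datum of weight $a+b$, the class $\omega$ is increased by $tv^{a,b}$ and the class $\overline{\omega'}$ by $tv^{b,a}$. Here $v^{a,b}$ denotes the term of index $(a,b)$ in \eqref{defR}. By \eqref{sumform}, the effect is to multiply $L_{a,b}$ by $1+t$ if $a<b$, and by $1+2t$ if $a=b$. The other $L_{a',b'}$ are unchanged. As no $L_{a,b}$ is zero, $\Psi$ vanishes identically.
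\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{hecke}}]
Write $\psi((\beta))=\chi(\beta)\beta^\ell$, where $\chi$ is a character modulo $\mathfrak f$, extended by zero. Let $\mathfrak b$ run over integral ideals prime to $\mathfrak f$ which represent the ideal classes, and let $u$ be the number of units. Then
\begin{equation*}
L(\psi,s)=\frac1u\sum_{\mathfrak b}\frac{(\mathrm N\mathfrak b)^s}{\psi(\mathfrak b)}\sum_{0\neq\beta\in\mathfrak b}\frac{\chi(\beta)}{\beta^{s-\ell}\bar\beta^{s}}.
\end{equation*}
For an integer $s\geq\max(2,\ell+1)$, this is a linear combination over $\Qb$ of sums $Z^\varphi_{s-\ell-1,\,s-1}$ at CM points. It is non-zero because its Euler product converges absolutely. So Theorem \ref{lattice} applies. By Deuring's theorem, $L(E,s)$ is such an $L$-function with $\ell=1$.
\end{proof}

\section{Concluding remarks}\label{con}
Theorem \ref{cmrel} reduces every algebraic relation at CM points to linear ones, but it does not list them. Besides periodicity and \eqref{ram}, there are the Hecke relations
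\begin{equation*}
\sum_{l=0}^{p-1}f_m\Big(\frac{\tau+l}{p}\Big)+p^{-2m}f_m(p\tau)=(p+p^{-2m})f_m(\tau)\qquad(p\text{ prime}).
\end{equation*}
We have not shown that these three kinds of identity generate all those of the form \eqref{shape}.

The condition that $j(\tau)$ be algebraic is essential to our argument. It fails whenever $e^{2\pi i\tau}$ is algebraic \cite{bdgp}. So we say nothing about a number such as $\sum_{n\geq1}n^{-3}/(2^n-1)$.

Finally, the identities of \cite{dixitmaji,dgkm} also contain Euler's constant, values of $\zeta$ at non-integral rational points, and Lambert series in $\exp(n^Nx)$ with $N\geq2$. None of these is known to be a period, and their arithmetic nature is not settled here.

\end{document}
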